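# Giant Clusters of Solutions for the Lovász Local Lemma

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the geometry of the solutions provided by the Lovász Local Lemma (LLL). For $k$-CNF formulas whose variables occur at most about $2^{k/6}$ times, Chen, Mani and Moitra [9] showed that almost all solutions form one cluster, which can be traversed by changing $O_k(\log n)$ variables at a time. The LLL gives solutions up to degree of order $2^k/k$, and it was not known whether the giant cluster survives that far. We prove that it does. More generally, a giant cluster exists in every constraint satisfaction problem that meets the symmetric LLL condition with a factor of two to spare, and there is an asymmetric version. Logarithmic steps are necessary. The proof builds on the idea behind the local computation algorithm of Achlioptas, Gouleakis and Iliopoulos [2]. We also show that almost all $(1+\epsilon)\Delta/\ln\Delta$-colorings of a triangle-free graph are connected by single-vertex moves, once $\Delta$ exceeds a power of $\log n$.

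## 1 Introduction

The Lovász Local Lemma [11] guarantees that a system of constraints has a solution if each constraint is rarely violated and overlaps few others. Moser and Tardos [22] showed that a very simple procedure finds one: start from a random assignment and keep resampling the variables of violated constraints. Neither result says how the solutions are arranged.

In this paper we ask whether they form a *giant cluster*. That is, can almost every solution be turned into almost every other by small changes, without ever leaving the set of solutions? The word "almost" is needed, because even very sparse instances can have isolated solutions.

The question comes from random constraint satisfaction. As constraints are added to a random instance, its solutions shatter into exponentially many distant clusters long before they disappear [1]. The LLL is the standard worst-case notion of sparsity, so it is natural to ask whether a sparse instance, designed by an adversary, can shatter in the same way.

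Our starting point is the local computation algorithm of Achlioptas, Gouleakis and Iliopoulos [2]. It rests on two facts. The Moser–Tardos algorithm may treat violated constraints in any order. Moreover, a resampling can affect a distant variable only through a long witness, and long witnesses are exponentially unlikely. In [2] a ball around a queried variable is treated *first*, so that the answer is unlikely to be revised. We treat a perturbed region *last*, so that the perturbation has little effect on the output. We then deform the algorithm's randomness one variable at a time, from a table that outputs a given solution to a table that does not depend on it. The outputs trace the desired path.

### 1.1 Related work in solution-space geometry

Chen, Mani and Moitra [9] obtained a giant cluster with $O_k(\log n)$-size steps for random and for bounded-degree $k$-CNF formulas, up to density about $2^{k/6}$. For random formulas this was raised to $2^{0.227k}$ in [7]. The weaker, local property of looseness was proved up to density $2^k/\mathrm{poly}(k)$ in [8], and single-variable connectivity is studied at densities around $2^k\ln k/k$ in [24]. These later results rely on the formula being random. To our knowledge, the worst-case question has remained open throughout the upper part of the LLL regime. The worst-case proof in [9] uses techniques from sampling, and approximate counting is NP-hard once the degree reaches order $2^{k/2}$ [4].

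Anastos and Frieze [3] proved connectivity for colorings of sparse random graphs down to the shattering threshold, to first order. For arbitrary triangle-free graphs, Hurley and Pirot [17] proved looseness and related local properties in the corresponding range, but not global connectivity.

Several of our tools are known. Interpolating the input of a stable algorithm is the basis of overlap-gap lower bounds [12]. Treating all resampling orders on one table goes back to [14, 22], the layered counting to [18], and the repair procedure to [21]. Lemma 5.4 follows the proof of Newman's lemma [23].

### 1.2 Our contributions

An *$R$-cluster* is a connected component of the graph on solutions in which two solutions are adjacent if they differ in at most $R$ variables. The symmetric form of our main result is the following.

**Theorem 1.1 (Symmetric Statement).** *Let $\mu$ be a product measure on $n\ge2$ variables. Suppose every constraint involves at most $k$ variables, is violated with probability at most $p$, and shares variables with at most $D$ others. If*
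$$2\mathrm e\,p\,(D+1)\le1,$$
*then for every $\delta\in(0,1)$ there is an $O(k^2\log(n/\delta))$-cluster that carries at least a $1-\delta$ fraction of the $\mu$-measure of all solutions.*

There is no restriction on the degree, the domain sizes, or the form of the constraints. The classical condition is $\mathrm e p(D+1)\le1$. We do not know whether the factor $2$ can be removed.

#### 1.2.1 $k$-SAT

**Theorem 1.2.**

*(a) Suppose every variable of a $k$-CNF formula on $n$ variables occurs in at most $d\le 2^{k-1}/(\mathrm ek)$ clauses. For every constant $\gamma>0$, all but an $n^{-\gamma}$ fraction of its solutions lie in one $O(k^2\log n)$-cluster.*

*(b) For every fixed $k\ge2$ there are satisfiable $k$-CNF formulas with $d=k$ in which, for $R\le(\log_2n)/(3k)$, every $R$-cluster contains an $o(1)$ fraction of the solutions.*

Unsatisfiable formulas exist with $d=(2/\mathrm e+o(1))2^k/k$ [13]. So the degree in (a) is optimal up to a factor $4+o(1)$, and by (b) the step size has the optimal order in $n$.

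#### 1.2.2 Non-Uniform Hypergraph Coloring

The general form of our theorem allows bad events of very different probabilities. The next condition is, up to the constant, the standard LLL criterion for $2$-colorability [20, Theorem 19.2].

**Theorem 1.3.** *Consider a hypergraph on $n$ vertices with edges of size at most $k$, in which each vertex lies in at most $\Delta_i$ edges of size $i$. If $\sum_i\Delta_i2^{-i/2}\le1/20$, then for every constant $\gamma>0$ all but an $n^{-\gamma}$ fraction of its proper $2$-colorings lie in one $O(k^2\log n)$-cluster.*

#### 1.2.3 Coloring Graphs

Molloy [19] proved that triangle-free graphs of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\Delta/\ln\Delta$. This is also where colorings of random graphs shatter [1], and it is far outside the LLL condition for the edge constraints. A separate argument, again based on the limited speed of influence, reaches this bound.

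**Theorem 1.4.** *Fix $\epsilon\in(0,1)$, let $\Delta$ be sufficiently large, and put $\theta=\exp(-\Delta^{\epsilon/8})$. Let $G$ be a triangle-free graph with $n$ vertices and maximum degree at most $\Delta$, and let $q\ge(1+\epsilon)\Delta/\ln\Delta$. Let $\sigma,\tau$ be independent uniform proper $q$-colorings. With probability at least $1-\theta$, single-vertex recolorings that preserve properness turn $\sigma$ into a coloring that differs from $\tau$ on at most $\theta n$ vertices.*

*In particular, if $\Delta>(\ln n)^{8/\epsilon}$, then one $1$-cluster contains all but a $\theta$ fraction of the colorings.*

The last assertion needs some relation between $\Delta$ and $n$. The graph $K_{q,q}$ minus a perfect matching has a coloring in which no vertex can move (compare [5]), so a union of very many copies has no giant $1$-cluster. We do not know whether a giant $O(\log n)$-cluster always exists for constant $\Delta$.

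## 2 Background

### 2.1 The Lovász Local Lemma

Let $\mu$ be a product measure on variables $1,\dots,n$ with finite domains. Constraint $i\in[m]$ depends on a nonempty set $\mathrm{var}(i)$ of variables, and $A_i$ is the event that it is violated. Let $N(i)$ be the set of constraints that share a variable with $i$, *including $i$ itself*. For a set or sequence $I$ of constraints, let $N(I)=\bigcup_{i\in I}N(i)$. For a positive vector $\psi$, put
$$\Lambda_i(\psi)=\prod_{j\in N(i)}(1+\psi_j).$$

**General LLL** ([11]; inequality (1) is from [15]). *Suppose $\mu(A_i)\Lambda_i(\phi)\le\phi_i$ for all $i$, for some positive vector $\phi$. Then the solutions have positive measure. Let $\nu$ be $\mu$ conditioned on the solutions. Every event $B$ determined by a set $Y$ of variables satisfies*
$$\nu(B)\le\mu(B)\prod_{j:\ \mathrm{var}(j)\cap Y\ne\emptyset}(1+\phi_j).\tag{1}$$

The usual formulation is obtained by writing $x_i=\phi_i/(1+\phi_i)$.

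### 2.2 Resampling Tables

A *table* $T$ has an infinite column of values for each variable. Its top row is the current assignment. In a *random table* all entries are independent and have the marginals of $\mu$.

Resampling constraint $i$ deletes the top entry of each column in $\mathrm{var}(i)$. We write $T\cdot w$ for the table obtained by resampling the constraints of a sequence $w$ in order. The sequence is *legal* for $T$ if each of its constraints is violated at the moment it is resampled. It is *complete* if it is legal and the top row of $T\cdot w$ is a solution. That solution is called an *output* of $T$. A table can have many outputs.

Swapping two consecutive entries of $w$ that share no variable affects neither legality nor $T\cdot w$. Sequences related by such swaps are *equivalent*.

## 3 Statement of Results

**The Setting.** We use the notation of Section 2, with $|\mathrm{var}(i)|\le k$ for all $i$. An *$R$-path* is a sequence of solutions in which consecutive members differ in at most $R$ variables.

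**Assumptions.** We assume that there are $\epsilon\in(0,1)$ and positive vectors $\phi,\chi,\psi$ such that, for every $i$,
$$\mu(A_i)\Lambda_i(\phi)\le\phi_i,\tag{2}$$
$$\mu(A_i)\Lambda_i(\phi)\Lambda_i(\chi)\le\chi_i,\tag{3}$$
$$\mu(A_i)\Lambda_i(\phi)\Lambda_i(\chi)\Lambda_i(\psi)\le(1-\epsilon)\psi_i.\tag{4}$$

**Theorem 3.1.** *Assume (2)–(4). Let $\delta\in(0,1)$ and*
$$L=\left\lceil\frac1\epsilon\ln\frac{(n+1)(1+\sum_i\psi_i)}{\delta}\right\rceil.$$
*There are a solution $\tau$ and a set of solutions of $\nu$-measure at least $1-\delta$, each member of which is joined to $\tau$ by*

*(a) a $4k^2L$-path, and also by*

*(b) a $k^3L^2$-path with at most $n+mL$ steps.*

**Remark 3.1.** Taking the three vectors equal, it suffices that
$$\mu(A_i)\Lambda_i(\psi)^3\le(1-\epsilon)\psi_i.\tag{5}$$
This covers every application of the general LLL that has a factor $4$ to spare and weights $\phi_i\le1$. Indeed, suppose $\mu(A_i)\Lambda_i(\phi)\le\phi_i/4$, and put $\psi_i=(1+\phi_i)^{1/3}-1$. Then $\Lambda_i(\psi)^3=\Lambda_i(\phi)$, and $\psi_i\ge0.259\,\phi_i$ by concavity. Hence (5) holds with $\epsilon=0.03$.

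## 4 Our Algorithm

Let $\sigma$ be a solution and $T$ a table. For $0\le s\le n$, obtain $T^{\sigma,s}$ from $T$ by replacing the top entry of each column $x>s$ with $\sigma(x)$. The only output of $T^{\sigma,0}$ is $\sigma$, while $T^{\sigma,n}=T$ does not depend on $\sigma$. The following procedure produces the path in Theorem 3.1(b).

**Connect$(\sigma,T)$**

1. Run the Moser–Tardos algorithm on $T$ in a fixed order. Let $w$ be its sequence of resamplings and $\tau$ its output.
2. List the tables $T^{\sigma,0},\dots,T^{\sigma,n}=T,\ T\cdot w_1,\ T\cdot w_1w_2,\ \dots,\ T\cdot w$.
3. Begin with the empty execution on the first table.
4. To pass to the next table, delete from the current execution every resampling that depends on the columns in which the two tables differ. Replay the rest on the new table, repair the violations that remain, and report the resulting solution.

The main idea is that few resamplings depend on any one resampling, *whatever order is used*. The following notion makes this precise.

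**Definition 4.1.** A *cascade* is a sequence of constraints in which each entry after the first shares a variable with an earlier entry. A table is *tame* if no sequence legal for it ends with a cascade of length $L$.

If $T$ is tame and $w$ is legal, then $T\cdot w$ is tame. When all the listed tables are tame, the procedure runs in polynomial time, provided that variables can be sampled and constraints evaluated efficiently.

## 5 Proof of Theorem 3.1

We first show deterministically that the outputs of similar tame tables are connected. We then show that the tables $T^{\sigma,s}$ are tame with high probability.

### 5.1 Bounding the Step Size for Tame Tables

Let $w$ be a sequence. Position $b$ is a *descendant* of position $a$ if there are positions $a=a_0<\dots<a_r=b$, with $r\ge0$, such that consecutive ones hold constraints that share a variable.

Let $U$ be a set of positions closed under taking descendants. A position in $U$ shares no variable with any later position outside $U$. Therefore
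$$w\text{ is equivalent to }w|_{U^c}\text{ followed by }w|_U.\tag{6}$$

**Lemma 5.1.** *In a sequence legal for a tame table, each position has fewer than $L$ descendants. Consequently the sequence has length at most $m(L-1)$.*

*Proof.* The descendants of a position form a cascade, which can be moved to the end by (6). If there were $L$ or more, a prefix of the reordered sequence would contradict tameness. For the length bound, note that all occurrences of a constraint descend from its first occurrence. ∎

In particular, every tame table has an output.

**Lemma 5.2.** *Let $T$ be tame, and let $Y$ be a set of variables that meets every constraint violated by the top row. Then some output of $T$ differs from the top row in at most $|Y|k(L-1)$ variables.*

*Proof.* Work in rounds. A round begins by resampling a violated constraint, its *root*. It continues as long as some violated constraint shares a variable with a constraint already resampled in this round, and it resamples such a constraint. A round is a cascade, so it has at most $L-1$ resamplings.

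When a round ends, every constraint that meets a variable resampled in it is satisfied. The status of every other constraint is unchanged. Hence all roots were violated initially, and they have pairwise disjoint variable sets. Each root meets $Y$, so there are at most $|Y|$ rounds. ∎

The next lemma uses the freedom to postpone part of the instance.

**Lemma 5.3.** *Let $T,T'$ be tame tables that agree outside the columns in $Y$. Then some output of $T$ and some output of $T'$ are at distance at most $2|Y|kL$.*

*Proof.* In $T$, resample violated constraints that avoid $Y$ until none is left. This stops by Lemma 5.1. The resulting sequence $z$ reads no column in $Y$, so it is also legal for $T'$.

The top rows of $T\cdot z$ and $T'\cdot z$ agree outside $Y$, and in both of them every violated constraint meets $Y$. Applying Lemma 5.2 to each gives outputs at distance at most $|Y|+2|Y|k(L-1)\le2|Y|kL$. ∎

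**Lemma 5.4.** *All outputs of a tame table lie in one $4k^2L$-cluster.*

*Proof.* We use induction on the maximum length of a legal sequence, which is finite by Lemma 5.1. If the top row of $T$ is a solution, it is the only output.

Otherwise, the outputs of $T$ are the outputs of the tame tables $T\cdot i$, where $i$ ranges over the violated constraints. By induction, the outputs of each $T\cdot i$ lie in one cluster. Two tables $T\cdot i$ and $T\cdot j$ differ in at most $2k$ columns, so by Lemma 5.3 their clusters coincide. ∎

This induction does not control the length of the path. For part (b) we use a variant of Lemma 5.3 that starts from an arbitrary output.

**Lemma 5.5.** *Let $T,T'$ be tame tables that agree outside the columns in $Y$. Then every output of $T$ is within distance $|Y|k^2L^2$ of an output of $T'$.*

*Proof.* Let $w$ be complete for $T$, with output $\rho$. For each $y\in Y$ that is resampled in $w$, take the first position at which this happens. Let $U$ be the set of all descendants of these positions. Then $|U|\le|Y|(L-1)$, and $U$ contains every position whose constraint meets $Y$.

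By (6), the sequence $z=w|_{U^c}$ is legal for $T$. It avoids $Y$, so it is legal for $T'$ too. Let $Y'$ consist of $Y$ and the variables of the constraints in $w|_U$. Then $|Y'|\le|Y|kL$.

The top row of $T'\cdot z$ agrees with the solution $\rho$ outside $Y'$, so every constraint it violates meets $Y'$. Lemma 5.2 gives an output within distance $|Y'|(1+k(L-1))\le|Y|k^2L^2$ of $\rho$. ∎

### 5.2 Bounding the Probability of a Long Cascade

#### 5.2.1 Layered Sequences

A *layered sequence* is a finite list $(I_1,\dots,I_a)$ of nonempty sets of constraints with $I_{h+1}\subseteq N(I_h)$ for all $h<a$. For weights $\pi_i\ge0$, its weight is $\prod_h\prod_{i\in I_h}\pi_i$. The following estimate is standard [18].

**Lemma 5.6.** *Suppose $\pi_i\Lambda_i(\xi)\le\xi_i$ for all $i$, where $\xi$ is a positive vector. Then the layered sequences with $I_1=I$ have total weight at most $\prod_{i\in I}\xi_i$.*

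*Proof.* Let $f_a(I)$ be the total weight of those with at most $a$ layers. Set $f_a(\emptyset)=1$, and note that $f_0(I)=0$ for $I\neq\emptyset$. By induction,
$$f_{a+1}(I)=\prod_{i\in I}\pi_i\sum_{J\subseteq N(I)}f_a(J)\le\prod_{i\in I}\pi_i\prod_{j\in N(I)}(1+\xi_j)\le\prod_{i\in I}\pi_i\Lambda_i(\xi)\le\prod_{i\in I}\xi_i.$$
Letting $a\to\infty$ completes the proof. ∎

#### 5.2.2 The Analysis

From now on, $\sigma\sim\nu$ and $T$ is an independent random table.

**Lemma 5.7.** *For every $s$ and every fixed sequence $w$,*
$$\Pr[w\text{ is legal for }T^{\sigma,s}]\le\prod_t\mu(A_{w_t})\Lambda_{w_t}(\phi).$$

*Proof.* For fixed $T$, the event depends on $\sigma$ only through the variables of the constraints in $w$. By (1) and (2), we may replace $\sigma\sim\nu$ with $\sigma\sim\mu$ at the cost of a factor $\prod_t\Lambda_{w_t}(\phi)$.

After this replacement, $T^{\sigma,s}$ is a random table. The test that $w_t$ is violated reads entries whose locations are determined by $w$, and different $t$ read disjoint sets of entries. So all the tests succeed with probability $\prod_t\mu(A_{w_t})$. ∎

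**Lemma 5.8.** *For every $s$, the table $T^{\sigma,s}$ fails to be tame with probability at most $(1-\epsilon)^L\sum_i\psi_i$.*

*Proof.* Suppose that $uv$ is legal, where $v$ is a cascade of length $L$. We first put this sequence into a normal form.

The positions of $u$ that have no descendant in $v$ form a set closed under descendants. By (6) we can move them to the end and discard them. So assume that every position of $u$ has a descendant in $v$.

Give a position of $v$ level $1$ if it shares no variable with an earlier position of $v$. Otherwise, its level is one more than the largest level of such an earlier position. Positions of equal level share no variable. Let $I_h$ be the set of constraints at level $h$. Then $(I_1,\dots,I_a)$ is layered and has $L$ entries in total. Also $|I_1|=1$, because $v$ is a cascade.

Define levels in $u$ in the same way, with "later" in place of "earlier". This gives a possibly empty layered sequence $(J_1,\dots,J_b)$. A position of level $1$ in $u$ has a descendant in $v$ but shares no variable with a later position of $u$. Hence $J_1\subseteq N(v)$.

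Listing each set in increasing order, the sequence
$$J_b,\dots,J_1,I_1,\dots,I_a$$
is equivalent to $uv$, because it preserves the order of any two positions that share a variable. It is therefore legal.

We take a union bound over these normal forms, using Lemma 5.7. Put $\pi_i=\mu(A_i)\Lambda_i(\phi)$, and fix the layers $I_h$. By (3) and Lemma 5.6, the total $\pi$-weight of all choices of the layers $J_h$, including the empty choice, is at most
$$\sum_{J_1\subseteq N(v)}\prod_{j\in J_1}\chi_j=\prod_{j\in N(v)}(1+\chi_j)\le\prod_h\prod_{i\in I_h}\Lambda_i(\chi).$$
So each entry $i$ of the layers $I_h$ contributes a factor $\pi_i\Lambda_i(\chi)$. By (4), this is at most $(1-\epsilon)\psi_i/\Lambda_i(\psi)$.

There are $L$ such entries, so we can take out a factor $(1-\epsilon)^L$. Lemma 5.6, applied to the weights $\psi_i/\Lambda_i(\psi)$, bounds the remaining sum by $\sum_i\psi_i$. ∎

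### 5.3 Concluding the Proof

By Lemma 5.8 and the choice of $L$, all $n+1$ tables $T^{\sigma,s}$ are tame with probability at least $1-\delta$. Hence there is a fixed $T$ for which this holds for a set of $\sigma$ of $\nu$-measure at least $1-\delta$. This set is nonempty, so $T=T^{\sigma,n}$ is tame. Fix a complete sequence $w$ for $T$, let $\tau$ be its output, and let $\sigma$ belong to the set.

For (a), Lemma 5.4 places the outputs of each $T^{\sigma,s}$ in one $4k^2L$-cluster. Consecutive tables differ in at most one column, so these clusters coincide by Lemma 5.3. The first contains $\sigma$ and the last contains $\tau$.

For (b), the tables listed by **Connect** are tame, and consecutive ones differ in at most $k$ columns. The only output of the first is $\sigma$, and the only output of the last is $\tau$. Applying Lemma 5.5 along the list gives a $k^3L^2$-path with $n+|w|\le n+mL$ steps. ∎

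## References

[1] D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. FOCS 2008.

[2] D. Achlioptas, T. Gouleakis and F. Iliopoulos. Simple local computation algorithms for the general Lovász Local Lemma. arXiv, 2018.

[3] M. Anastos and A. Frieze. On the connectivity of proper colorings of random graphs and hypergraphs. *Random Structures & Algorithms*, 2020.

[4] I. Bezáková, A. Galanis, L. A. Goldberg, H. Guo and D. Štefankovič. Approximation via correlation decay when strong spatial mixing fails. *SIAM J. Comput.*, 2019.

[5] M. Bonamy, N. Bousquet and G. Perarnau. Frozen $(\Delta+1)$-colourings of bounded degree graphs. *Combin. Probab. Comput.*, 2021.

[6] F. Pirot and E. Hurley. Colouring locally sparse graphs with the first moment method. arXiv, 2021.

[7] Z. Chen, A. Galanis, L. A. Goldberg, H. Guo, A. Herrera-Poyatos, N. Mani and A. Moitra. Fast sampling of satisfying assignments from random $k$-SAT with applications to connectivity. arXiv:2206.15308.

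[8] Z. Chen, A. Lonkar, C. Wang, K. Yang and Y. Yin. Counting random $k$-SAT near the satisfiability threshold. arXiv:2411.02980.

[9] Z. Chen, N. Mani and A. Moitra. From algorithms to connectivity and back: finding a giant component in random $k$-SAT. SODA 2023.

[10] D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures & Algorithms*, 1998.

[11] P. Erdős and L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. *Infinite and Finite Sets*, 1975.

[12] D. Gamarnik and M. Sudan. Limits of local algorithms over sparse random graphs. *Ann. Probab.*, 2017.

[13] H. Gebauer, T. Szabó and G. Tardos. The local lemma is asymptotically tight for SAT. *J. ACM*, 2016.

[14] B. Haeupler and D. G. Harris. Parallel algorithms and concentration bounds for the Lovász Local Lemma via witness DAGs. *ACM Trans. Algorithms*, 2017.

[15] B. Haeupler, B. Saha and A. Srinivasan. New constructive aspects of the Lovász Local Lemma. *J. ACM*, 2011.

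[16] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 1963.

[17] E. Hurley and F. Pirot. Uniformly random colourings of sparse graphs. STOC 2023.

[18] K. Kolipaka and M. Szegedy. Moser and Tardos meet Lovász. STOC 2011.

[19] M. Molloy. The list chromatic number of graphs with small clique number. *J. Combin. Theory Ser. B*, 2019.

[20] M. Molloy and B. Reed. *Graph Colouring and the Probabilistic Method*. Springer, 2002.

[21] R. Moser. A constructive proof of the Lovász Local Lemma. STOC 2009.

[22] R. Moser and G. Tardos. A constructive proof of the general Lovász Local Lemma. *J. ACM*, 2010.

[23] M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Ann. of Math.*, 1942.

[24] C. Wang, Y. Yin, Y. Yu and Y. Zhang. Single-variable connectivity in random $k$-SAT. arXiv:2611.05981.

## A Proofs for our Applications

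### A.1 Proof of Theorem 1.1

Give $\phi,\chi,\psi$ the constant values $0.24/(D+1)$, $0.33/(D+1)$ and $1/(D+1)$. Then $\Lambda_i(\phi)\le\mathrm e^{0.24}$, $\Lambda_i(\chi)\le\mathrm e^{0.33}$ and $\Lambda_i(\psi)\le\mathrm e$. Since
$$\frac{\mathrm e^{0.24}}{2\mathrm e}<0.24,\qquad\frac{\mathrm e^{0.57}}{2\mathrm e}<0.33,\qquad\frac{\mathrm e^{1.57}}{2\mathrm e}<0.9,$$
conditions (2)–(4) hold with $\epsilon=0.1$. Each variable lies in at most $D+1$ constraints, so $m\le n(D+1)$ and $\sum_i\psi_i\le n$. Now apply Theorem 3.1(a). ∎

### A.2 Proof of Theorem 1.2

Part (a) is Theorem 1.1 for the uniform measure, with $p=2^{-k}$ and $D+1\le kd$.

For (b), form $\lfloor n/s\rfloor$ disjoint blocks of $s=\lfloor\frac12\log_2n\rfloor$ variables. In each block, with indices modulo $s$, impose the clauses
$$x_i\vee\neg x_{i+1}\vee\dots\vee\neg x_{i+k-1}.$$
Both constant assignments satisfy a block. In a solution, each false variable is followed by another within $k-1$ places. So a block is either all true or has at least $s/(k-1)$ false variables, and $s/(k-1)>R$ for large $n$.

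The set of all-true blocks is therefore constant on each $R$-cluster. In a uniform solution the blocks are independent, and each is all true with probability between $2^{-s}$ and $1/2$. Thus every cluster has measure at most $(1-2^{-s})^{\lfloor n/s\rfloor}=o(1)$. ∎

### A.3 Proof of Theorem 1.3

Use the uniform measure, and put $\psi_f=2.3\cdot2^{-|f|/2}$ for each edge $f$. Then
$$\Lambda_f(\psi)^3\le\exp(3\cdot2.3\,|f|/20)\le2^{|f|/2}.$$
Since $\mu(A_f)=2^{1-|f|}$, condition (5) holds with $\epsilon=0.1$. Moreover $\sum_f\psi_f\le n$, so Theorem 3.1(a) applies. ∎

## B Beyond the LLL Condition: Proof of Theorem 1.4

Increasing $\Delta$ only strengthens the conclusion, so we may assume $q\le2\Delta/\ln\Delta$. Asymptotic notation refers to $\Delta\to\infty$ with $\epsilon$ fixed. Put $t=\Delta^{\epsilon/6}$ and $\ell=t^2$. An event is *rare* if its probability is at most $\Delta^{O(1)}\exp(-\Delta^{\epsilon/7})$.

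Write $\Gamma(v)$ for the neighborhood of $v$ and $\mathcal C(H)$ for the set of proper $q$-colorings of $H$. Given a coloring, the *list* $\mathcal L(v)$ is the set of colors absent from $\Gamma(v)$. A list is *short* if it has fewer than $t$ colors.

Because $G$ is triangle-free, the colors outside $\Gamma(v)$ determine the lists of the neighbors of $v$. Conditioned on those colors, a uniform coloring gives the neighbors independent uniform colors from their lists.

The plan is to join $\sigma$ to $\tau$ in $O(\ln^2\Delta)$ parallel stages on the graph without its few flawed vertices. A flaw can then affect only the vertices within that distance.

### B.1 Counting Colorings

The two lemmas here follow Molloy [19] and Pirot and Hurley [6, 17].

**Lemma B.1.** *Suppose at most $\Delta$ vertices choose colors independently and uniformly from nonempty lists, at most $\Delta/\ln^2\Delta$ of which are short. With probability at least $1-\mathrm e^{-\ell/2}$, at least $2\ell$ colors are not chosen.*

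*Proof.* Condition on the choices from short lists. They leave $q'=(1-o(1))q$ colors. For each remaining color $c$, let $\lambda_c$ be the expected number of times it is chosen. Then $\sum_c\lambda_c\le\Delta$, and $c$ is not chosen with probability at least $\exp(-(1+o(1))\lambda_c)$.

By convexity, the expected number of unchosen colors is at least
$$q'\exp(-(1+o(1))\Delta/q')\ge\Delta^{\epsilon/(1+\epsilon)-o(1)}\ge4\ell.$$
Their indicators are negatively associated, so the Chernoff bound applies [10]. ∎

**Lemma B.2.** *For every induced subgraph $H$ of $G$ and every vertex $v$ of $H$, we have $|\mathcal C(H)|\ge\ell\,|\mathcal C(H-v)|$.*

*Proof.* Use induction on the number of vertices. The ratio in question is the expected size of $\mathcal L(v)$ in a uniform coloring of $H-v$. In that coloring, a neighbor $u$ of $v$ has a short list with probability at most $t|\mathcal C(H-v-u)|/|\mathcal C(H-v)|\le1/t$.

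By Markov's inequality, with probability $1-o(1)$ at most $\Delta/\ln^2\Delta$ neighbors have short lists. Conditioning on the colors outside $\Gamma(v)$ and using Lemma B.1, the ratio is at least $(2-o(1))\ell$. ∎

Thus $|\mathcal C(G-J)|\le\ell^{-|J|}|\mathcal C(G)|$ for every vertex set $J$. For a uniform coloring of $G$ and an independent set $J$, it follows that
$$\Pr[\text{all of }J\text{ has color }c]\le\ell^{-|J|},\qquad\Pr[\text{all lists in }J\text{ are short}]\le t^{-|J|}.\tag{7}$$

### B.2 Bounding the Probability of a Flaw

Let $K=\lceil\ln^2\Delta\rceil$ and $h=\lceil4/\epsilon\rceil$. Independently of $\sigma$ and $\tau$, make two random choices:

- Partition the colors uniformly at random into palettes $P_1,\dots,P_K$ whose sizes differ by at most one.
- Place each vertex independently and uniformly in one of the sets $W_1,\dots,W_K$.

Put $Q=P_1\cup\dots\cup P_h$ and $\eta=|Q|/q=\Theta(1/\ln^2\Delta)$.

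The following definitions refer to $\sigma$, and we make the same ones for $\tau$. Let $V_j=\sigma^{-1}(P_j)$, and call the sets $V_j\cap W_i$ *cells*. A vertex $u$ is *rich* if $|\mathcal L(u)|\ge t$ and $|\mathcal L(u)\cap Q|\le2\eta|\mathcal L(u)|$. Define
$$y_c(v)=\sum_{\substack{u\in\Gamma(v)\text{ rich}\\ \sigma(u)\in Q,\ c\in\mathcal L(u)}}\frac1{|\mathcal L(u)|},\qquad M(v)=\{c\in\mathcal L(v)\setminus Q:\ y_c(v)\le1/100\}.$$
A vertex $v$ is *flawed* if any of the following holds:

1. It has more than $(1+\epsilon/4)\Delta/K^2$ neighbors in some cell.
2. It is not rich.
3. $|M(v)|<|\mathcal L(v)|/2$.

**Lemma B.3.** *For each $v$, the event that $v$ is flawed is rare.*

*Proof.* We use Chernoff bounds, which also hold for sampling without replacement [16].

*Condition 1.* Let $r=\lceil6\Delta/\ell\rceil$. By (7), a given color appears on $r$ neighbors of $v$ with probability at most $\binom\Delta r\ell^{-r}\le2^{-r}$. Fix $\sigma$ for which no color does so. Over the choice of palettes, $|\Gamma(v)\cap V_j|$ exceeds $(1+\epsilon/8)\Delta/K$ with probability $\exp(-\Omega(\ell/K))$. Otherwise, over the choice of the sets $W_i$, a given cell in $V_j$ contains too many neighbors with probability $\exp(-\Omega(\Delta/K^2))$.

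*Condition 2.* Let $r=\lceil\Delta/\ln^2\Delta\rceil$. By (7), the probability that $r$ neighbors have short lists is at most $\binom\Delta rt^{-r}\le2^{-r}$. By Lemma B.1, the event $|\mathcal L(v)|<2\ell$ is therefore rare. Given $\sigma$ with $|\mathcal L(v)|\ge2\ell$, the probability that $|\mathcal L(v)\cap Q|>2\eta|\mathcal L(v)|$ is $\exp(-\Omega(\eta\ell))$.

*Condition 3.* Condition on $Q$ and on the colors outside $\Gamma(v)$. This determines which neighbors are rich. Let $\lambda_c$ be the sum of $1/|\mathcal L(u)|$ over the rich neighbors $u$ with $c\in\mathcal L(u)$. Call $c$ *heavy* if $\lambda_c>2\ln\Delta$.

If $c$ is not heavy, then $y_c(v)$ is a sum of independent terms in $[0,1/t]$, with mean at most $2\eta\lambda_c=o(1)$. It exceeds $1/100$ with probability at most $2^{-t/100}$.

Any $r$ given heavy colors all belong to $\mathcal L(v)$ with probability at most $\exp(-\sum\lambda_c)\le\Delta^{-2r}$, where the sum is over those colors. So $\mathcal L(v)$ contains at least $t$ heavy colors with probability at most $\Delta^{-t}$.

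Outside these rare events and those for Condition 2, we have $|M(v)|\ge(1-2\eta)|\mathcal L(v)|-t\ge|\mathcal L(v)|/2$. ∎

### B.3 Recoloring the Flawless Vertices

Let $F$ be the set of vertices that are flawed for $\sigma$ or for $\tau$, and let $G'=G-F$. A *stage* is a pair $(\rho,\rho')$ of proper colorings of $G'$ such that $\rho'(u)\ne\rho(v)$ for every ordered pair $(u,v)$ of adjacent vertices. The reverse of a stage is a stage. Properly recoloring a set of vertices with currently unused colors is always a stage.

**Lemma B.4.** *The restrictions of $\sigma$ and $\tau$ to $G'$ are joined by at most $4K$ stages.*

*Proof.* All vertex sets in this proof are restricted to $G'$. Put
$$b=\left\lceil\frac{(1+\epsilon/2)\Delta}{K^2\ln\Delta}\right\rceil.$$
By Molloy's theorem and Condition 1, every cell is $b$-colorable. For large $\Delta$, every palette has at least $(1+\epsilon/4)Kb$ colors.

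We allot pairwise disjoint sets $R_{j,i}$ of $b$ colors, for $i,j\in[K]$, in a way that depends only on the palettes. For $j\le h$, take them from $Q$. For $j=h+1,\dots,K$ in turn, take them from the colors of $P_1\cup\dots\cup P_{j-1}$ not yet allotted. There are at least $(j-1)Kb\epsilon/4\ge Kb$ such colors. At the end, at least $Kb$ colors remain unallotted.

*Emptying $Q$.* Let each $v$ with $\sigma(v)\in Q$ choose a uniform color from $M(v)$. For each edge between two such vertices, consider the event that they choose the same color. The events at $v$ have total probability
$$\frac1{|M(v)|}\sum_{c\in M(v)}\ \sum_{\substack{u\in\Gamma(v)\setminus F\\ \sigma(u)\in Q,\ c\in M(u)}}\frac1{|M(u)|}\le2\max_{c\in M(v)}y_c(v)\le\frac1{50}.$$
Discard events of probability zero, and give each remaining event a weight equal to twice its probability. Then $\Lambda\le\mathrm e^{2/25}<2$ for every event, so by the LLL some choice has no conflict. Since $M(v)\subseteq\mathcal L(v)\setminus Q$, adopting this choice is a stage, after which $Q$ is unused.

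*Recoloring the cells.* In one stage, color every cell $V_j\cap W_i$ with $j\le h$ properly from $R_{j,i}$. Then do the same for $j=h+1,\dots,K$, using one stage for each $j$. The colors required are unused when they are needed. After $K-h+2\le K$ stages in total, we reach a coloring $\sigma^*$ in which $W_i$ uses only colors from $R_i=\bigcup_jR_{j,i}$.

*Meeting in the middle.* The same construction takes $\tau$ to a coloring $\tau^*$ with the same property. For each $i$ in turn, move $W_i$ from its colors under $\sigma^*$ to $Kb$ unallotted colors, and then to its colors under $\tau^*$. This joins $\sigma^*$ to $\tau^*$ in $2K$ stages. ∎

### B.4 Concluding the Proof

Let $\rho_0,\dots,\rho_S$, with $S\le4K$, be the colorings given by Lemma B.4. For $v\notin F$, put $s(v)=\min\{S,\mathrm{dist}(v,F)-1\}$, where the distance may be infinite.

Start from $\sigma$ on the whole of $G$. For $s=1,\dots,S$, recolor the vertices $v$ with $s(v)\ge s$ to $\rho_s(v)$, one at a time. Vertices in $F$ and their neighbors never move. Adjacent vertices of $G'$ always hold colors from the same coloring $\rho_s$ or from consecutive ones, because their values of $s(\cdot)$ differ by at most one. Hence the coloring is proper throughout.

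The final coloring agrees with $\tau$ at every vertex at distance more than $S$ from $F$. By Lemma B.3, the expected number of other vertices is at most
$$n\,\Delta^{4K+O(1)}\exp(-\Delta^{\epsilon/7})\le\theta^2n.$$
Markov's inequality gives the first assertion of the theorem.

If $\Delta>(\ln n)^{8/\epsilon}$, then $\theta n<1$, so $\sigma$ and $\tau$ lie in the same $1$-cluster with probability at least $1-\theta$. That probability is the sum of the squares of the clusters' measures, which is at most the measure of the largest cluster. ∎
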